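\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Ga}{\Gamma}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Nm}{\operatorname{Nm}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Eisenstein cycles and the generic failure of the Manin--Drinfeld property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga_0$ be a proper subgroup of finite index of $\Ga(2)$, or a principal congruence subgroup of level at least $3$, taken modulo $\pm1$. We show that the Manin--Drinfeld property fails for almost all subgroups of index $n$ of $\Ga_0$. More precisely, the rank of the cuspidal group tends to infinity in probability, and almost all these groups have transcendental Eisenstein classes. For $\Ga(2)$ itself, any given rank is exceeded by a positive proportion of the subgroups. The proofs rest on a $p$-adic criterion for cuspidal divisors to have infinite order, which we study along Hurwitz curves.
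\end{abstract}
\maketitle

\section{Introduction}

All subgroups of $\SL_2(\Z)$ in this article have finite index and contain $-{\rm Id}$. For such a group $\Ga$, write $X_\Ga$ for the compact modular curve, $\partial_\Ga$ for its set of cusps and $J_\Ga$ for its Jacobian. A divisor $D$ of degree $0$ supported on $\partial_\Ga$ is the boundary of a unique class $\sE_D\in\HH_1(X_\Ga,\partial_\Ga;\R)$ that annihilates the holomorphic differentials. This is the {\it Eisenstein class} of $D$. It is rational exactly when $D$ is torsion in $J_\Ga$. Manin and Drinfeld \cite{Ma,Dr} proved that this always happens for congruence subgroups.

For $\Ga\subset\Ga(2)$, Banerjee and Merel \cite[Theorems 1 and 2]{BM} express the Eisenstein classes through certain numbers $F_D(g)$, which are limits of Dirichlet series. They deduce a criterion for $D$ to be torsion. They point out that these numbers are hard to evaluate, and they expect the classes to be transcendental in general. Our aim is to decide what the criterion yields for a typical group, and to prove a precise form of that expectation.

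Fix a group $\Ga_0$ without elliptic elements and with at least three cusps. Put $X_0=X_{\Ga_0}$, and fix a cusp $o$ of $X_0$. For $\Ga\subset\Ga_0$, let $\rk(\Ga)$ be the rank of the subgroup of $J_\Ga$ generated by the differences of cusps above $o$. The Manin--Drinfeld property implies $\rk(\Ga)=0$.

\begin{thm}\label{main}
Suppose that $X_0$ has at least four cusps, or has positive genus. For every $r\ge1$, the proportion of the subgroups $\Ga$ of index $n$ in $\Ga_0$ such that $\rk(\Ga)\ge r$ tends to $1$ as $n\to\infty$.
\end{thm}

The hypothesis holds for every proper subgroup of $\Ga(2)$, and for $\pm\Ga(N)$ when $N\ge3$. For $\Ga(2)$ itself, that is, for arbitrary dessins d'enfants, we obtain less.

\begin{thm}\label{dessins}
Let $\Ga_0=\Ga(2)$. For every $r\ge1$ there is $c_r>0$ such that, for all large $n$, a proportion at least $c_r$ of the subgroups of index $n$ satisfy $\rk(\Ga)\ge r$.
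\end{thm}

\begin{cor}\label{transc}
For each group counted in theorems \ref{main} and \ref{dessins}, there is a group of rank $r$ of cuspidal divisors of degree $0$ whose nonzero elements $D$ all satisfy $\sE_D\notin\HH_1(X_\Ga,\partial_\Ga;\Qbar)$.
\end{cor}

When $\Ga\subset\Ga(2)$, one of the numbers $F_D(g)$ of \cite{BM} is therefore transcendental for each such $D$.

We do not evaluate these numbers. We use instead a criterion in terms of denominators. Choose a rational function $x$ on $X_0$, defined over $\Qbar$, with a simple zero at $o$. For each prime $p$, fix an embedding $\Qbar\subset\Qbar_p\subset\C_p$, with $|p|=1/p$. We exclude finitely many $p$, so that $X_0$ has good reduction, the residue disc of $o$ contains no other cusp, and $x$ identifies this disc with the open unit disc.

Let $P$ be a cusp of $X_\Ga$ above $o$, with ramification index $w_P$. Consider the expansions at $P$, in powers of $x^{1/w_P}$, of the functions on $X_\Ga$ that have no pole above the residue disc. The {\it depth} $d(P)$ is the least $\delta\ge0$ such that they all converge $p$-adically for $|x|<e^{-\delta}$.

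\begin{thm}\label{criterion}
Let $\Ga$ have index $n$ in $\Ga_0$ and genus $g$. Let $S$ be a set of $k+1\ge2$ cusps above $o$, and suppose $p>\sqrt n$ and $p\ge2k$. Assume that $p\nmid\sum_{P\in S'}w_P$ for every nonempty proper subset $S'$ of $S$, and that
\[
\sum_{P\in S}d(P)>n(1+\log p).
\]
Then the differences of the cusps in $S$ generate a subgroup of $J_\Ga$ of rank at least $\min(g,k/2)$.
\end{thm}

We prove this in section \ref{proofcrit}. To apply it, we choose $p$ according to the widths of the cusps, and we let one branch point move. The depths are then subharmonic functions on a Hurwitz curve (section \ref{hurwitz}). This allows us to transport large depths from explicit polynomials to a positive proportion of all dessins (section \ref{belyi}). To reach almost all groups, we use the Galois invariance of $\rk(\Ga)$ and a height inequality on the Hurwitz curve (section \ref{proofmain}).

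The last step deforms the base curve with its cusps, and $X(2)$ has no such deformation. We expect theorem \ref{main} to hold for $\Ga(2)$ and for $\SL_2(\Z)$, but we have not proved this. The constants $c_r$ given by our proof are very small.

\section{Preliminaries and previous work}

Criteria for a cuspidal divisor to be torsion were also given by Scholl \cite{Sc}, by Murty and Ramakrishnan \cite{MR} and by Burrin \cite{Bu}. Rohrlich \cite{Ro} showed that Fermat curves have finite cuspidal groups, and he observed that some related curves do not \cite[p.~198]{KL}. Belyi's theorem provides many more examples with an infinite cuspidal group. To our knowledge, no positive lower bound for their proportion was known.

Several of our tools are adapted from earlier work. Section \ref{depth} uses the different function of a wild covering, studied by Cohen, Temkin and Trushin \cite{CTT}. In the unramified case, lemma \ref{maxprinciple} is a form of the bound of Dwork and Robba \cite{DR}. Lemma \ref{chabauty} is the method of Chabauty and Coleman \cite{Co}, with the refinement due to Stoll \cite{St} and to Katz and Zureick-Brown \cite{KZB}. The study of bad reduction through the boundary of a Hurwitz curve appears in the work of Bouw, Wewers and Osserman \cite{BW,BO}. Proposition \ref{height} is in the spirit of Bombieri's treatment of Weil's decomposition theorem \cite{Bo}.

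We will need the following facts on adelic metrics; see \cite{Zh}, \cite{CL} and \cite[\S7]{CL2}. Let $K$ be a number field. For a place $v$, put $n_v=[K_v:\Q_v]/[K:\Q]$, and let $|\cdot|_v$ extend the usual absolute value of $\Q_v$. Arithmetic intersection numbers are divided by $[K:\Q]$.

\begin{thm}[Zhang, Chambert-Loir]\label{zhang}
Let $\bar L$ be an ample line bundle with a semipositive adelic metric on a smooth, projective, geometrically connected curve over $K$.

(i) There are $m\ge1$ and a nonzero section $s$ of $L^m$ such that
\[
\sum_vn_v\log\sup\|s\|_v\le-m\Big(\frac{\bar L^2}{2\deg L}-1\Big).
\]

(ii) Suppose that multiplying the metrics by functions $e^{-\Phi_v}$, almost all equal to $1$, gives a semipositive $\bar L_1$. Then
\[
\bar L_1^2-\bar L^2=\sum_vn_v\int\Phi_v\,\big(c_1(\bar L)_v+c_1(\bar L_1)_v\big),
\]
and both measures are positive.
\end{thm}

Part (i) is the arithmetic Hilbert--Samuel formula combined with Minkowski's theorem.

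\section{The combinatorics of random coverings}
\label{comb}

The group $\Ga_0/\{\pm1\}$ is free of rank at least $2$. Each subgroup of index $n$ corresponds to $(n-1)!$ transitive homomorphisms to $S_n$. A uniformly random homomorphism is transitive with probability $1-o(1)$ \cite{Di}. The monodromy at each cusp is a uniform permutation, so it has $O(\log n)$ cycles on average. By the Riemann--Hurwitz formula, the genus tends to infinity in probability. We may therefore count homomorphisms, and discard those whose covering is disconnected or has genus less than $r$.

Given $r$, $k_1$ and $\beta>0$, call a partition $\mu$ of $n$ {\it good} if it has $k+1$ parts, with $2r\le k\le k_1$, such that:
\begin{itemize}
\item each of them is at least $\beta n$ and occurs only once in $\mu$;
\item their sum $w$ is at least $n-n/(2k+2)$;
\item some prime $p>\sqrt n$ divides $w$ and divides none of their other nonempty subsums.
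\end{itemize}
For each good $\mu$ we fix such parts and such a prime. A permutation is good if its cycle type is good.

\begin{lemma}\label{good}
For $r\ge1$ and $\eta>0$ there are $k_1$ and $\beta$ such that, for large $n$, a uniform permutation is good with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
Order the cycles by their least elements, and let $R_i$ be the number of letters outside the first $i$ cycles. Given the first $i-1$ cycles, $R_i$ is uniform on $\{0,\dots,R_{i-1}-1\}$, provided $R_{i-1}>0$. Its mean is thus at most $2^{-i}n$. By Markov's inequality there is $i_0>2r$ such that $R_i\le n/(2i)$ for all $i\ge i_0$, outside an event of probability $\eta/4$. Choose $k_1$ with $2^{i_0-k_1}<\eta/4$. Then choose $\beta$ so that the first $k_1$ cycles exist and have length at least $\beta n$, outside an event of probability $\eta/4$.

If $R_{i-1}\ge\beta n$, the conditional probability that $n-R_i$ has a prime factor greater than $\sqrt n$ is at least
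\[
\sum_{\sqrt n<p<n^{0.9}}\Big(\frac1p-\frac1{\beta n}\Big)=\log1.8+o(1)>\frac12 .
\]
So, outside a further event of probability $\eta/4$, such a factor exists for some $i\in[i_0,k_1]$. We take the first $i$ cycles.

Two coincidences remain to be excluded. The probability that two cycles have the same length $\ge\beta n$ is at most $\sum_{j\ge\beta n}j^{-2}=o(1)$. Next, a given $k_1$-tuple of lengths $\ge\beta n$ has probability at most $(\beta n)^{-k_1}$. Two distinct nonempty subsums are independent linear forms modulo $p$, so they are both divisible by $p\le n$ with probability $O(p^{-2})$. The sum over $p>\sqrt n$ is $o(1)$.
\end{proof}

\begin{lemma}\label{mixing}
Let $\gamma$ be a random element of $S_n$ whose law is invariant under conjugation, and which has at most $\sqrt n$ fixed points with probability $1-o(1)$. In any unitary representation with no constituent of dimension one, the expectation of $\gamma$ has norm $o(1)$, uniformly in the representation.
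\end{lemma}

\begin{proof}
On a constituent with character $\chi$, the expectation is the scalar given by the mean of $\chi(\gamma)/\chi(1)$. Larsen and Shalev \cite[Theorem 1.3]{LS} show that $|\chi(\gamma)|\le\chi(1)^{3/4+o(1)}$, uniformly, when $\gamma$ has at most $\sqrt n$ fixed points. Finally $\chi(1)\ge n-1$ for $n\ge5$.
\end{proof}

\section{The depth of a cusp}
\label{depth}

In this section $\ell$ is any prime and we work over $\C_\ell$. Put $v=-\log|\cdot|$ and
\[
H_\ell=\max_{1\le m\le n}v(m).
\]
Let $\pi:X\to X_0$ be a finite morphism of degree $n$ of smooth projective curves, with $X$ possibly disconnected. Let $\DD\subset X_0^{\rm an}$ be an open set which a rational function $x$ maps isomorphically onto the open unit disc. Assume that $\pi$ is unramified above $\DD$, except perhaps above the centre $x=0$.

Let $P$ lie above the centre, with index $w_P$. Its depth $d(P)$ is the least $\delta\ge0$ such that the map $x=z^{w_P}$, on the disc $|z|^{w_P}<e^{-\delta}$, lifts to $X$ with $0\mapsto P$. Such a lift is an isomorphism onto a component of the preimage of $\{|x|<e^{-\delta}\}$. We call this component a {\it Kummer disc}.

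Suppose that some functions, regular above $\DD$, generate the ring of rational functions of $X$ over that of $X_0$. Then $e^{-d(P)}$ is the largest radius $\le1$ within which their expansions at $P$ all converge. Indeed, convergent expansions map the disc to a birational model of $X$, and this map lifts to the normalization. We thus recover the definition of the introduction.

Let $\xi$ be the boundary point of $\DD$ in the Berkovich curve $X_0^{\rm an}$. Puncture $X$ at the points $P$. Choose a semistable vertex set \cite{BPR} which contains $\pi^{-1}(\xi)$ and is minimal with this property. Let $G$ be the part of its skeleton above $\DD\cup\{\xi\}$. It has one infinite ray for each $P$. We call the vertices above $\xi$ {\it boundary} vertices and the others {\it inner} vertices. Every component of $G$ has a boundary vertex. For an inner vertex $a$, put
\[
\chi(a)=2g(a)-2+\operatorname{valence}(a),
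\]
where the rays count in the valence. Minimality gives $\chi(a)\ge1$.

Consider on $G$ the functions $\varphi=v(x)$ and $\theta=-\log\|dx/x\|$. The norm is the one defined by the dualizing sheaf: on the skeleton of an annulus with coordinate $y$, one has $\|dy/y\|=1$. They have the following properties.
\begin{enumerate}
\item[(a)] Both are continuous, and affine on each edge. The function $\varphi$ vanishes at the boundary and is positive elsewhere. On the ray of $P$, it has slope $w_P$, and $\theta$ is constant.
\item[(b)] At an inner vertex $a$, the outgoing slopes of $\varphi$ have sum $0$, and those of $\theta$ have sum $\chi(a)$.
\item[(c)] One has $\theta\ge0$. On an edge or ray where $\varphi$ has slope $\pm m$ with $m>0$, one has $m\le n$ and $\theta\le v(m)$.
\end{enumerate}
Since $x$ and $dx$ vanish only at points $P$ above $\DD$, (a) and (b) are the slope formulas \cite[Theorem 5.15]{BPR} and \cite[\S2]{KRZB}. For (c), write $x=\sum a_iy^i$ on the annulus, with dominant term $a_my^m$. Then $|m|\,|x|\le|y\,dx/dy|\le|x|$ on its skeleton. Note that (a) and (c) give $\theta\le H_\ell$ at the boundary.

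Let $d_0(P)$ be the value of $\varphi$ at the origin of the ray of $P$.

\begin{lemma}\label{maxprinciple}
One has $d(P)\le d_0(P)+w_P\log\ell/(\ell-1)$, and $d(P)\le d_0(P)$ if $\ell\nmid w_P$. If all indices above the centre are at most $W$, then $d_0(P)\le2WH_\ell$.
\end{lemma}

\begin{proof}
The ray of $P$ lies in an open disc $|y|<1$, on which $x=cy^{w_P}(1+\cdots)$ with $v(c)=d_0(P)$. The last factor is a unit. If $\ell\nmid w_P$, it has a $w_P$-th root. In general
\[
dx/x=w_P\Big(1+\sum_{i\ge1}c_iy^i\Big)dy/y,
\]
with $|c_i|\le1$ because this form has no zero. Then $z=c^{1/w_P}y\exp(\sum c_iy^i/i)$ is a coordinate on $|y|<\ell^{-1/(\ell-1)}$, and $x=z^{w_P}$. This proves the first assertion.

Remove the rays from $G$ and consider $\theta+\varphi/(2W)$. Let $a$ be an inner vertex that carried $j$ rays. By (b), the outgoing slopes at $a$ have sum at least $\chi(a)-j/2$. This is nonnegative, since $\chi(a)\ge\max(1,j-1)$. So the function attains its maximum at the boundary, where it is at most $H_\ell$. As $\theta\ge0$, the bound follows.
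\end{proof}

\begin{lemma}\label{cluster}
Let $S$ be a set of points above the centre. Suppose that $\ell\nmid\sum_{P\in S'}w_P$ for every nonempty proper subset $S'$ of $S$, and that $\sum_{P\in S}d_0(P)>n(1+H_\ell)$. Then $X^{\rm an}$ contains an open disc $|y|<1$ such that $S\subset\{|y|\le1/e\}$.
\end{lemma}

\begin{proof}
Apply Green's formula to $\varphi$ and $\theta$ on $G$ without its rays. It gives
\[
\sum_{a\text{ inner}}\chi(a)\varphi(a)+\sum_Pw_P\,\theta(a_P)=\sum_\epsilon m_\epsilon\,\theta(b_\epsilon).
\]
Here $P$ runs through the rays whose origin $a_P$ is inner. On the right, $\epsilon$ runs through the finite edges with a boundary end $b_\epsilon$, and $m_\epsilon$ is the slope of $\varphi$ on $\epsilon$. Since $\sum m_\epsilon\le n$, we get
\begin{equation}\label{green}
\sum_{a\text{ inner}}\chi(a)\varphi(a)\le nH_\ell .
\end{equation}

Let $\tau>0$ be distinct from the values of $\varphi$ at the vertices. Let $Z$ be a component of $\{\varphi>\tau\}$ which contains a vertex. Denote by $j$ its number of rays, by $b\ge1$ the number of edges leaving it, and by $g(Z)$ the sum of its first Betti number and of the genera of its vertices. Then
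\[
\sum_{a\in Z}\chi(a)=2g(Z)-2+j+b .
\]
This is at least the number of rays of $Z$ that belong to $S$, unless $g(Z)=0$, $b=1$ and all its rays belong to $S$. In that {\it exceptional} case it falls short by $1$.

Suppose $Z$ is exceptional, and sum (b) over its vertices. On the edge leaving $Z$, the slope of $\theta$ is $\sum_{a\in Z}\chi(a)\ne0$, and the slope of $\varphi$ is minus the sum of the $w_P$ over the rays of $Z$. By (c), this sum is divisible by $\ell$. So the rays of $Z$ are exactly those of $S$. Exceptional components for different $\tau$ are therefore nested and have the same $\sum\chi(a)$. They have the same vertices, and are left by the same edge. Let $\Lambda$ be the length of this edge, or $0$ if there is no exceptional component.

The exceptional values of $\tau$ have measure at most $n\Lambda$. Integrating over $\tau$ and using \eqref{green}, we find $\sum_{P\in S}d_0(P)\le nH_\ell+n\Lambda$. Hence $\Lambda>1$. The edge cuts off a tree of vertices of genus $0$. Its annulus, together with the part of $X^{\rm an}$ that it cuts off, is the required disc.
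\end{proof}

\section{Proof of theorem \ref{criterion}}
\label{proofcrit}

\begin{lemma}\label{chabauty}
Let $X$ be a connected smooth projective curve of genus $g$ over $\C_p$, and let $U=\{|y|<1\}$ be an open disc in $X^{\rm an}$. Let $S$ consist of $k+1$ points with $|y|\le1/e$, where $2k\le p$. Their differences generate a subgroup of the Jacobian of rank at least $\min(g,k/2)$.
\end{lemma}

\begin{proof}
We may assume that $y$ vanishes at some $P_0\in S$. For a nonzero function $f$ regular outside $P_0$, let $\nu(f)$ be its number of poles minus its number of zeros in $U$. For a nonzero holomorphic form $\omega$, let $\nu(\omega)$ be one plus its number of zeros in $U$. Write $f=\sum a_iy^i$ and $\omega=\sum c_iy^i\,dy/y$. By the theory of Newton polygons, $-\nu(f)$ and $\nu(\omega)$ are the first indices at which $|a_i|$ and $|c_i|$ are maximal. On a vector space of such functions or forms, $\nu$ takes at least as many values as the dimension: pick an element, pass to the hyperplane where the corresponding coefficient vanishes, and repeat.

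The integers $\nu(f)$ form a semigroup, and $0\le\nu(f)\le m$ for $f\in\HH^0(X,\mathcal O(mP_0))$. By Riemann--Roch, the semigroup has at most $g$ gaps. If $\nu(f)=\nu(\omega)$, then $f\omega$ has a nonzero residue at its only pole, which is impossible. So the values $\nu(\omega)$ are exactly the gaps $\gamma_1<\dots<\gamma_g$. Of two nonnegative integers with sum $\gamma_i$, one is a gap. Hence $\gamma_i\le2i-1$.

Suppose the rank is $r<\min(g,k/2)$. The forms that annihilate the $p$-adic logarithms of the differences make up a space of dimension at least $g-r$. One of them has $m=\nu(\omega)\le\gamma_{r+1}\le2r+1\le k$. On an open disc, the abelian integral is given by the formal primitive \cite[\S3]{KRZB}. So $\sum c_iy^i/i$ vanishes on $S$.

Normalize $|c_m|=1$, so that $|c_m/m|=1$. For $i>m$ one has $|c_i/i|e^{-i}<e^{-m}$. This is clear for $i<p$, and for $i\ge p\ge2m$ it follows from $ie^{-i}<e^{-i/2}$. The primitive thus has at most $m\le k$ zeros with $|y|\le1/e$, a contradiction.
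\end{proof}

In the situation of theorem \ref{criterion}, one has $H_p\le\log p$, and $p\nmid w_P$ for $P\in S$. Lemma \ref{maxprinciple} gives $d(P)\le d_0(P)$. The theorem follows from lemmas \ref{cluster} and \ref{chabauty}. \qed

\section{Hurwitz curves}
\label{hurwitz}

Let $K_0$ be a number field over which $X_0$, its cusps and $x$ are defined. Let $\Sigma$ be a set of cusps containing $o$ and another cusp $o'$, and put $Y=X_0-\Sigma$.

For $t\in Y$, consider the coverings of degree $n$ of $X_0$, possibly disconnected, which are unramified outside $\Sigma\cup\{t\}$. We endow them with a numbering of their $n$ Puiseux branches in $x$ above $o$. These objects have no automorphisms. They have a fine moduli space $\cH$, defined over $K_0$, which is finite \'etale over $Y$ (see \cite[Exp.~XIII]{SGA} and \cite{We}). Over $\C$, the fibre at $t$ is $\operatorname{Hom}(\pi_1(Y-\{t\}),S_n)$, with base point near $o$. The components correspond to the orbits obtained by moving $t$ in $Y$. The cycle types of the local monodromies are constant on components and invariant under Galois conjugation.

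Fix a good partition $\mu$, with its $k+1$ parts and its prime $p$. We take $n$ large enough for $p$ not to be an excluded prime. Let $\cH_\mu$ be the part of $\cH$ with cycle type $\mu$ at $o$. On each of its coverings, the chosen parts single out a set $S$ of $k+1$ points above $o$.

Let $\DD$ be the residue disc of $o$, and let $h\in\cH_\mu(\Qbar_p)$ lie above $t$. If $t\notin\DD$, we measure depths with respect to $(\DD,x)$. If $t\in\DD$, we use the disc $|x|<|x(t)|$ with its coordinate $x/x(t)$. The {\it excess} of $h$ is
\[
E(h)=\frac1{k+1}\max\Big(0,\ \sum_{P\in S}d(P)-n(1+\log p)\Big).
\]
Let $\sigma,\sigma'\in S_n$, with $\sigma$ of type $\mu$. They define a Belyi covering of the $\lambda$-line over $\Qbar$, with monodromy $\sigma$ at $0$ and $\sigma'$ at $1$. We define $E(\sigma,\sigma')$ by the same formula, using the disc $|\lambda|<1$. Lemma \ref{maxprinciple} gives
\begin{equation}\label{bounded}
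0\le E(\sigma,\sigma')\le2n\log p .
\end{equation}

Let $C$ be a union of geometric components of $\cH_\mu$. Denote by $M_C$ its degree over $Y$, and by $\bar C$ its smooth compactification. Let $E_C(t)$ be the mean of $E$ over the fibre of $C$ at $t$. For a complex point $t$ near $o$, write $\sigma_o$, $\sigma_t$ for the monodromies along the standard loops in a small disc containing $o$ and $t$. Let $E_C(o)$ be the mean of $E(\sigma_o,\sigma_t)$ over the fibre of $C$ at such a point.

\begin{lemma}\label{degenerate}
As $t$ tends to $o$ in $X_0(\Qbar_p)$, one has $\liminf E_C(t)\ge E_C(o)$.
\end{lemma}

\begin{proof}
Choose a finite Galois covering $\tilde C$ of $X_0$ over $\Qbar$ which dominates all components of $\bar C$, and a point $c$ above $o$. The sheets of $C$ are the $M_C$ maps $\tilde C\to\bar C$ over $X_0$. Fix one of them and pull back the universal covering.

Take affine neighbourhoods $U$ of $o$ and $V$ of $c$, on which $x$ and $x(t)$ are regular and vanish only at $o$ and $c$. Put $\lambda=x/x(t)$ and $Z=\operatorname{Spec}\mathcal O(U\times V)[\lambda]$. The fibre of $Z$ at $c$ is the affine $\lambda$-line. Let $Z'$ be the normalization of $Z$ in the covering. We take $\tilde C$ sufficiently ramified at $c$, so that $Z'$ is generically unramified along this fibre, by Abhyankar's lemma. Near the fibre, $Z'$ is then branched only along $\lambda=0$ and $\lambda=1$. In the complex topology it is locally a constant family. Its fibre at $c$ is the affine part of the Belyi covering $(\sigma_o,\sigma_t)$ attached to the sheet.

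Choose a regular function $\bar y$ on this fibre which generates its ring of rational functions, and lift it to a regular function $y$ on the affine scheme $Z'$. Since $y$ is integral over $Z$, it is bounded $p$-adically by a constant $B$ for $|\lambda|\le1$ and for parameters near $c$. At $P\in S$, write $y=\sum c_\alpha\lambda^\alpha$. The $c_\alpha$ are algebraic functions of the parameter, which specialize at $c$ to the coefficients of $\bar y$. Cauchy's inequality on the Kummer disc gives $|c_\alpha|\le Be^{\alpha d(P)}$. Passing to the limit, we see that the depth of $P$ on the Belyi covering is at most $\liminf d(P)$. The lemma follows by averaging over the sheets.
\end{proof}

Let $L$ be the pullback of $\mathcal O(o)$ to $\bar C$. We give it the $p$-adic metric coming from the smooth model of $X_0$. Thus $\|1\|=e^{-s(t)}$, where $s(t)=v(x(t))$ for $t\in\DD$ and $s(t)=0$ otherwise.

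\begin{lemma}\label{sections}
Let $t_0\in Y(\Qbar_p)$. There are $N\ge\max(1,2g(X_0))$ and a section $f$ of $L^N$ over $\Qbar_p$ such that $\log\|f\|\le NE$ on $C(\Qbar_p)$, and $\log\|f\|\ge N(E-1)$ above $t_0$.
\end{lemma}

\begin{proof}
Let $R$ be the ring of regular functions on $(X_0-\{o'\})\times(X_0-\{o\})$, the second variable being $t$. Let $y_1,\dots,y_m$ generate, as an $R$-module, the integral closure of $R$ in the ring of rational functions of the universal covering over $C$. On each covering of the family, they are regular above $\DD$ and generate the ring of rational functions. Along a branch at $P\in S$, write
\[
y_i=\sum_\alpha c_{i,\alpha}x^\alpha,\qquad\alpha\in\tfrac1{w_P}\Z_{\ge0},\quad c_{i,\alpha}\in\mathcal O(C).
\]

We argue first over $\C$, with $x$ in a fixed small disc. The integral equations show that the $y_i$ are bounded for $t$ away from $o$, and are $O(|x(t)|^{-A})$ for $t$ near $o$, for some integer $A\ge1$. In the second case the expansions converge for $|x|<|x(t)|$. By Cauchy's inequality, $c_{i,\alpha}$ extends to a section of $L^{N_\alpha}$ on $\bar C$, where $N_\alpha=\lceil\alpha\rceil+A$.

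Over $\Qbar_p$, the same equations give $|y_i|\le Be^{As(t)}$ above $\DD$, with $B$ independent of the point of $C$. The Kummer disc of $P$ lies above $|x|<e^{-s(t)-d(P)}$. The inequality of Cauchy and the formula of Hadamard yield
\[
\|c_{i,\alpha}\|\le Be^{N_\alpha d(P)},\qquad
d(P)=\max\Big(0,\ \max_i\limsup_\alpha\frac{\log\|c_{i,\alpha}\|}{N_\alpha}\Big).
\]
Moreover, for $N\ge2g(X_0)$, the bundle $\mathcal O(No)$ is generated by its sections on the smooth model. So it has a section $f_0$ of norm at most $1$ everywhere and of norm $1$ at $t_0$.

Let $h$ lie above $t_0$, and let $P\in S$. By the above, some $L^N$ has a section whose value of $N^{-1}\log\|\cdot\|$ is at most $d(P)+1/3$ everywhere, and at least $d(P)-1/3$ at $h$. Taking powers, we make $N$ independent of $h$ and $P$. If $E(h)>0$, multiply these sections over $P\in S$, and then by a suitable constant. If $E(h)=0$, use $f_0$. In both cases we get a section $f_h$ of $L^{(k+1)N}$ which satisfies the required upper bound everywhere and the required lower bound at $h$. Take $f=\sum_hu_hf_h$, where the $u_h$ are units chosen so that no cancellation occurs above $t_0$. This is possible because the residue field is infinite.
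\end{proof}

The norm $\Nm f$ is a section of $\mathcal O(NM_C\,o)$ on $X_0$. Its sup norm is attained at the point $\xi$ given by the special fibre of the smooth model. Choose $t_0$ close to $o$. The two lemmas then provide a section $f$ of some $L^N$ such that
\begin{equation}\label{key}
\log\|f\|\le NE\ \text{ on }C(\Qbar_p),\qquad\log\|\Nm f\|(\xi)\ge NM_C\,(E_C(o)-2).
\end{equation}

\section{Belyi maps and proof of theorem \ref{dessins}}
\label{belyi}

We start from an explicit source of deep cusps.

\begin{lemma}\label{polynomial}
Let $\sigma$ be good, and let $\tau$ be a $(k+1)$-cycle which meets each of the $k+1$ chosen cycles of $\sigma$. For large $n$, one has $E(\sigma,\tau)\ge n\log p/(3k(k+1))$.
\end{lemma}

\begin{proof}
Multiplication by $\tau$ joins the chosen cycles, of lengths $w_0,\dots,w_k$, into one cycle of length $w$. By the Riemann--Hurwitz formula, the corresponding component of the covering is a polynomial $\lambda=c\prod(y-y_j)^{w_j}$. It has one further critical point $y_*$, of multiplicity $k$, and $\lambda(y_*)=1$. Thus
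\[
\sum_j\frac{w_j}{y-y_j}=\frac{w\,(y-y_*)^k}{\prod_j(y-y_j)} .
\]
Choose the coordinate $y$ so that the $y_j$ are integral and not all congruent. The left side then has nonzero reduction, since its residues are proper subsums of the $w_j$. So $w(y-y_*)^k$ has Gauss norm $1$. As $|w|=1/p$, we get $|y_*|=p^{1/k}$, and then $|c|=p^{-w/k}$.

The preimage of any open disc about $0$ of radius greater than $|c|$ contains the disc $|y|\le1$, and with it all the $y_j$. Hence $d(y_j)\ge(w/k)\log p$. The sum of these depths is at least $(1+\frac1{2k})\,n\log p$, and the lemma follows.
\end{proof}

\begin{prop}\label{positive}
Given $r$, $k_1$ and $\beta$, there is $c>0$ with the following property. Let $\cC$ be a conjugacy class of $S_n$ with at most $\sqrt n$ fixed points. For all good $\sigma$, with $o(n!)$ exceptions uniformly in $\cC$, the mean of $E(\sigma,\sigma')$ over $\sigma'\in\cC$ is at least $c\,n\log p$.
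\end{prop}

\begin{proof}
Put $c_1=\beta^{k_1+1}/(3k_1(k_1+1))$. Fix a rational $\varepsilon>0$ with $7(k_1+1)\varepsilon\le c_1/2$. Call a permutation {\it short} if all its cycles have length at most $\varepsilon n$. We apply section \ref{hurwitz} to the projective line, with $\Sigma=\{0,1,\infty\}$, $o=0$ and $x=\lambda$. Let $\mu$ be the type of $\sigma$. Let $C\subset\cH_\mu$ correspond to the tuples of monodromies at $t,0,1,\infty$ such that
\[
\tau\sigma_0\sigma_1\sigma_\infty=1,\qquad\tau\text{ is a }(k+1)\text{-cycle},\qquad\sigma_1\in\cC,\qquad\sigma_\infty\text{ is short}.
\]

{\it Counting the tuples.} The probability that all cycles have length at most $\varepsilon n/2$ tends to a positive limit, a value of Dickman's function \cite{ABT}. Multiplying by a fixed transposition, we see that in each coset of $A_n$ the short permutations have density at least some $c_0>0$.

Let $q(\gamma)$ be the proportion of $\sigma_1\in\cC$ for which $\gamma\sigma_1$ is short. By lemma \ref{mixing}, $q$ is within $o(1)$, in mean square, of a function $q_0\ge c_0$ that depends only on the sign. If $\sigma$ is uniform, so is $\tau\sigma$. Therefore, outside $o(n!)$ values of $\sigma$, the mean over $\tau$ of $|q(\tau\sigma)-q_0(\tau\sigma)|$ is $o(1)$ for each $k\le k_1$. Note that $q_0(\tau\sigma)$ does not depend on the $(k+1)$-cycle $\tau$.

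Fix such a good $\sigma$. A proportion at least $c_0/2$ of the pairs $(\tau,\sigma_1)$ have $\tau\sigma\sigma_1$ short. Among these pairs, $\tau$ meets all the chosen cycles for a proportion at least $(k+1)!\,\beta^{k+1}-o(1)\ge\beta^{k_1+1}$. Lemma \ref{polynomial} gives $E_C(o)\ge c_1n\log p$.

{\it Moving $t$ towards $\infty$.} Put $W=(k_1+1)\varepsilon n$ and $\delta=7W\log p$. Take $f$ as in \eqref{key}. We view $\Nm f$ as a polynomial $Q$ of degree at most $NM_C$, with norm $|Q(t)|/\max(1,|t|)^{NM_C}$. At some point $t_1$ with $|t_1|=e^\delta$, the value $|Q(t_1)|$ is at least the Gauss norm of $Q$. By \eqref{key},
\begin{equation}\label{far}
E_C(t_1)\ge E_C(o)-2-\delta\ge\tfrac13c_1n\log p .
\end{equation}

{\it Describing the fibre at $t_1$.} We use rigid patching, as in \cite{Ha}. Consider pairs of coverings $X'$, $X''$ of degree $n$ of the $\lambda$-line, as follows. The covering $X'$ is unramified outside $0,1,\infty$, with types $\mu$ and $\cC$ at $0$ and $1$. The covering $X''$ is unramified outside $0,t_1,\infty$, with a $(k+1)$-cycle at $t_1$ and a short permutation at $\infty$. The type of $X'$ at $\infty$ and the type of $X''$ at $0$ are the same partition $\kappa$.

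The parts of $\kappa$ are at most $W$. Put $d=3W\log p$. By lemma \ref{maxprinciple}, $X'$ is a union of Kummer discs above $|\lambda|>e^d$, and so is $X''$ above $|\lambda|<e^{\delta-d}$. Above the annulus $e^d<|\lambda|<e^{\delta-d}$ they are therefore isomorphic in exactly $z_\kappa$ ways, where $z_\kappa$ is the order of the centralizer of a permutation of type $\kappa$. Each isomorphism $\iota$ glues the part of $X'$ above $|\lambda|<e^{\delta-d}$ to the part of $X''$ above $|\lambda|>e^d$. By rigid GAGA, the result is a covering which occurs in the fibre of $C$ at $t_1$. It agrees with $X'$ above $|\lambda|<1$, so it has the same excess.

This gluing functor is fully faithful, since an isomorphism above the annulus extends uniquely to the Kummer discs. Weight each object by the inverse of its number of automorphisms. The triples $(X',X'',\iota)$ with a given $X'$ have total weight
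\[
\frac1{|\operatorname{Aut}X'|}\sum_{X''}\frac{z_\kappa}{|\operatorname{Aut}X''|}.
\]
The sum counts the factorizations $\sigma_\infty\tau$ of a fixed permutation of type $\kappa$. So this weight is $1/n!$ times the number of tuples for which $(\sigma_0,\sigma_1)$ defines $X'$. Summing over $X'$, we obtain the total weight of the coverings in the fibre. The functor is therefore an equivalence.

A covering with automorphism group $A$ has $n!/|A|$ numberings. Hence $E_C(t_1)$ is the mean of $E(\sigma_0,\sigma_1)$ over the tuples. By \eqref{far}, and since $E\ge0$, the proposition holds with $c=c_0c_1/6$.
\end{proof}

\begin{proof}[Proof of theorem \ref{dessins}]
Identify $X(2)$ with the $\lambda$-line so that the cusps are $o=0$, $1$ and $\infty$. Apply lemma \ref{good} with $\eta=1/2$. Almost all permutations have at most $\sqrt n$ fixed points. By proposition \ref{positive} and \eqref{bounded}, one has $E(\sigma,\sigma')>0$ for a proportion at least $c/4-o(1)$ of all pairs. All but $o(1)$ of the pairs define a connected covering of genus at least $r$. For those with positive excess, theorem \ref{criterion} gives $\rk(\Ga)\ge r$.
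\end{proof}

\section{Proof of theorem \ref{main}}
\label{proofmain}

Choose a cusp $t_*\ne o$ of $X_0$, and let $\Sigma$ consist of all the other cusps. The fibre of $\cH$ at $t_*$ is $\operatorname{Hom}(\Ga_0/\{\pm1\},S_n)$. Fix $\eta>0$. Take $k_1$ and $\beta$ from lemma \ref{good}, and $c$ from proposition \ref{positive}. For a point $h$ of $\cH$, let $C_h$ be the geometric component containing it.

\begin{lemma}\label{components}
Outside a proportion $o(1)$ of the fibre at $t_*$, every point $h$ with good type at $o$ satisfies $E_{C_h}(o)\ge\frac c2\,n\log p$.
\end{lemma}

\begin{proof}
The statement concerns the degrees of components, so we may use the fibre at a complex point $t$ near $o$. The surface $Y$ has at least three punctures, or it has positive genus and at least two. It therefore contains a pair of pants $\Pi$, with $o$ as one of its ends, such that every component of $Y-\Pi$ contains a puncture. Then $\pi_1(\Pi-\{t\})$ is a free factor of $\pi_1(Y-\{t\})$. It has a basis consisting of the loops around $o$ and $t$, and of a simple loop enclosing $t$ and a second end of $\Pi$. Their images $\sigma_o,\sigma_t,\gamma$ are independent and uniform in $S_n$. Moving $t$ around that second end acts by
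\[
(\sigma_o,\sigma_t,\gamma)\longmapsto(\sigma_o,\gamma\sigma_t\gamma^{-1},\gamma).
\]

Condition on a good $\sigma_o$ and on the class $\cC$ of $\sigma_t$. Discarding a proportion $o(1)$, we assume that the conclusion of proposition \ref{positive} holds and that $\cC$ has a cycle of even length. The function $\psi=E(\sigma_o,\cdot)/(n\log p)$ on $\cC$ takes values in $[0,2]$ and has mean at least $c$. Let $\psi_0$ be $\psi$ minus its mean. The centralizers of the elements of $\cC$ contain odd permutations. So, for the action by conjugation, $\psi_0$ has no component in a representation of dimension one.

For fixed $m\ge1$, the permutation $\gamma^m$ has at most $m$ fixed points on average. By lemma \ref{mixing}, the mean of $\psi_0(\gamma^m\sigma_t\gamma^{-m})\psi_0(\sigma_t)$ is $o(1)$. For fixed $I$, the mean square of $I^{-1}\sum_{0\le i<I}\psi_0(\gamma^i\sigma_t\gamma^{-i})$ is thus at most $4/I+o(1)$. Averaging over whole orbits of the transformation can only decrease the mean square. Since $I$ is arbitrary, the orbit average of $\psi_0$ has mean square $o(1)$.

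Hence all but a proportion $o(1)$ of the points of good type lie in orbits on which $\psi$ has average at least $2c/3$. The fibre of each component is a union of orbits. The components in which more than a quarter of the points fail this condition make up a proportion $o(1)$. On the others, the mean of $\psi$ is at least $c/2$.
\end{proof}

Let $u\in K_0(X_0)$ have a simple zero at $t_*$. For each place $v$ of $K_0$, choose $R_v\le1$ such that $u$ maps a neighbourhood of $t_*$, relatively compact in $Y_v^{\rm an}$, isomorphically onto the disc $|u|<R_v$. For almost all $v$, we take $R_v=1$ and the residue disc of $t_*$. These choices do not depend on $n$. Put $\rho_v=R_v$ if $v$ is archimedean, and $\rho_v=R_ve^{-2H_\ell}$ if $v$ lies above $\ell$. Then
\begin{equation}\label{radii}
\sum_vn_v\log(1/\rho_v)=O(1)+2\log\operatorname{lcm}(1,\dots,n)=O(n).
\end{equation}

\begin{lemma}\label{split}
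The covering $\cH\to Y$ is trivial above the disc $|u|<\rho_v$. If $v$ is finite, the coverings parametrized by one sheet are all isomorphic above the complement of the disc $|u|<R_v$.
\end{lemma}

\begin{proof}
The archimedean case is clear. Let $v$ lie above $\ell$, and let $X$ be a covering in the fibre at $t_*$. Let $B=\{|b|\le\rho\}$ be a closed disc with $\rho<\rho_v$. Choose $R\in|\C_\ell^\times|$ with $\rho e^{2H_\ell}<R<R_v$. Let $A$ be the preimage in $X$ of the circle $|u|=R$.

Apply lemma \ref{maxprinciple}, with $W=1$, to the open discs of radius $R$ in this circle. It shows that the Taylor series in $u$ of a function $y$ on $A$, at any point, converges within the radius $Re^{-2H_\ell}$ and is bounded there by $\sup|y|$. So the formula
\[
y\longmapsto\sum_{j\ge0}\frac{b^j}{j!}\frac{d^jy}{du^j}
\]
defines an automorphism of $A\times B$ over $B$ which lifts $u\mapsto u+b$.

Use it to glue two families over $B$: the translate by $b$ of the part of $X$ above $|u|\le R$, and the constant family given by $X$ above the complement of $|u|<R$. The resulting covering of $X_0\times B$ is algebraic, by relative GAGA. It is branched only along $\Sigma$ and $u=b$, and it keeps the numbering at $o$. It defines a section of $\cH$ over $B$ through the given point, with the stated property.
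\end{proof}

The next proposition says that a Galois-stable set on which the excess vanishes is small, in any component where $E_C(o)$ is large.

\begin{prop}\label{height}
Let $\mu$ be good, and let $M$ be the degree of $\cH_\mu$. Let $T$ be a set of points of $\cH_\mu$ above $t_*$ which is stable under ${\rm Gal}(\Qbar/K_0)$ and on which $E=0$. For large $n$,
\[
\sum_{h\in T}E_{C_h}(o)=O(nM),
\]
with a constant that depends only on $\Ga_0$ and on the choices made above on $X_0$.
\end{prop}

\begin{proof}
Fix a semipositive adelic metric on $\mathcal O(o)$ over $K_0$ which comes from the smooth model at almost all places. For large $n$ this includes the places above $p$. We may also assume that at these places the disc $|u|<R_v$ is the residue disc of $t_*$, which is disjoint from $\DD$. Let $K/K_0$ be a finite Galois extension over which the components of $\cH_\mu$ and its points above $t_*$ are defined.

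Let $C$ be a component, and let $\bar L$ be the pullback of the metrized bundle to $\bar C$. Then $\deg L=M_C$ and $\bar L^2=O(M_C)$. Denote by $\bar E_C$ the mean of $E_{\gamma C}(o)$ over $\gamma\in{\rm Gal}(K/K_0)$.

Let $v_0$ be the place of $K_0$ given by our embedding into $\Qbar_p$. Each place $v$ of $K$ above $v_0$ is obtained by composing this embedding with some $\gamma$. Among the possible $\gamma$, choose one, $\gamma_v$, for which $E_{\gamma C}(o)$ is largest. It identifies $C$ at the place $v$ with $\gamma_vC$ over $\Qbar_p$. Take a section $f$ satisfying \eqref{key} on $\gamma_vC$, and put
\[
\Phi_v=\max\Big(0,\ \max_{f'}\frac1N\log\|f'\|\Big),
\]
where $f'$ runs through the conjugates of $f$ over $K_v$. The excess is invariant under ${\rm Gal}(\Qbar_p/K_v)$, so $\Phi_v\le E$. At all other places put $\Phi_v=0$.

Multiply the metrics of $\bar L$ by $e^{-\Phi_v}$. The resulting $\bar L_1$ is semipositive. Indeed, at $v\mid v_0$ its $N$-th power is the metric defined by a finite generating set of sections, namely the $f'$ and a basis of the sections of $\mathcal O(No)$ on the smooth model. At such a place, $c_1(\bar L)_v$ is the pullback of the Dirac mass at $\xi$. So theorem \ref{zhang}(ii) and \eqref{key} give
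\begin{equation}\label{selfint}
\frac{\bar L_1^2}{M_C}\ge\sum_{v\mid v_0}n_v\big(E_{\gamma_vC}(o)-2\big)-O(1)\ge\frac{\bar E_C}{[K_0:\Q]}-O(1).
\end{equation}

Let $s$ be a section of $L^m$ given by theorem \ref{zhang}(i) for $\bar L_1$. We view it as a rational function on $\bar C$ with poles above $o$. Let $h\in T\cap C$, and write $s=au^j+\cdots$ at $h$, with $a\in K^\times$.

Consider, at each place $v$, the sheet through $h$ above $|u|<\rho_v$. The function $\Phi_v$ vanishes on it. Indeed, for $v\mid v_0$, lemma \ref{split} shows that the excess is constant on this sheet, and it equals $E(\gamma_vh)=0$. Let $b_v$ be the supremum of $-\log\|1\|_v$ on $|u|<R_v$, for the original metric. It is independent of $n$ and zero for almost all $v$. Cauchy's inequality gives
\[
|a|_v\,\rho_v^j\le e^{mb_v}\sup\|s\|_{\bar L_1,v}.
\]
By the product formula and \eqref{selfint},
\[
j\sum_vn_v\log(1/\rho_v)\ge m\Big(\frac{\bar E_C}{2[K_0:\Q]}-O(1)\Big).
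\]
The orders $j$ at the points of $T\cap C$ have sum at most $mM_C$. With \eqref{radii}, this gives $|T\cap C|\,\bar E_C=O(nM_C)$. We sum over $C$. Since $|T\cap\gamma C|=|T\cap C|$, the proposition follows.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{main}]
For each good $\mu$, let $T_\mu$ be the set of points of $\cH_\mu$ above $t_*$ whose covering is connected, has genus at least $r$ and satisfies $\rk(\Ga)<r$. These conditions are invariant under ${\rm Gal}(\Qbar/K_0)$. By theorem \ref{criterion}, $E$ vanishes on $T_\mu$.

Since $\log p>\frac12\log n$, proposition \ref{height} shows that the points of $T_\mu$ with $E_{C_h}(o)\ge\frac c2n\log p$ make up a proportion $O(1/(c\log n))$ of the fibre of $\cH_\mu$. By lemma \ref{components}, the remaining points of all the $T_\mu$ make up a proportion $o(1)$ of the whole fibre. The types that are not good contribute at most $\eta$. By section \ref{comb}, the proportion of subgroups with $\rk(\Ga)<r$ is at most $\eta+o(1)$. As $\eta$ is arbitrary, the theorem is proved.
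\end{proof}

\section{Transcendence of the Eisenstein classes}

Corollary \ref{transc} follows from the next statement, applied to the combinations of $r$ cuspidal divisors that are independent in $J_\Ga$. It is a direct application of W\"ustholz's analytic subgroup theorem \cite{Wu}, which we use in the following form. Let $A$ be an abelian variety over $\Qbar$, and let $z\in\operatorname{Lie}A(\C)$ have algebraic exponential. If $z$ lies in a subspace $\mathfrak b$ defined over $\Qbar$, then $z\in\operatorname{Lie}B(\C)\subset\mathfrak b$ for some abelian subvariety $B$.

\begin{prop}
If $\sE_D\in\HH_1(X_\Ga,\partial_\Ga;\Qbar)$, then $D$ is torsion in $J_\Ga$.
\end{prop}

\begin{proof}
Let $\gamma_0$ be an integral class with boundary $D$, and let $\gamma_1,\dots,\gamma_{2g}$ be a basis of $\HH_1(X_\Ga;\Z)$. Write $\sE_D=\gamma_0-\sum_{i\ge1}\alpha_i\gamma_i$, with the $\alpha_i$ algebraic. Integration along $\gamma_i$ defines a vector $z_i\in\operatorname{Lie}J_\Ga(\C)$, and $z_0=\sum_{i\ge1}\alpha_iz_i$. This equation defines a subspace $\mathfrak b$ of $\operatorname{Lie}J_\Ga^{2g+1}$ over $\Qbar$. The exponential of $(z_0,\dots,z_{2g})$ is the algebraic point $(D,0,\dots,0)$.

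So this point lies in an abelian subvariety $B$ with $\operatorname{Lie}B\subset\mathfrak b$. The projection of $B$ to the last $2g$ factors is injective on Lie algebras, and hence has finite kernel. That kernel contains $(D,0,\dots,0)$.
\end{proof}

\end{document}
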